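# A short proof of the Fuss–Catalan bound for non-crossing pairings, and the exact maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp, Mahlburg, Rattan and Smyth proved that a balanced bit string of length $2n$ with $r$ runs of ones has at most as many non-crossing pairings as $(1^k0^k)^r$, where $k=\lceil n/r\rceil$. We prove this from the definitions, by one induction and one rotation. By a separate argument, we then prove their conjecture on the exact maximum when $r$ does not divide $n$.

## 1. Introduction

For a word $w$ in the letters $0,1$, let $\varphi(w)$ be the number of non-crossing perfect matchings of its positions in which every pair joins a $1$ to a $0$. We call these matchings *pairings*. The empty word has one pairing. A word has none unless it is *balanced*, that is, has as many zeros as ones. Placing the letters on a circle shows that $\varphi$ is invariant under rotation.

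Throughout,
$$S=1^{n_1}0^{m_1}\cdots1^{n_r}0^{m_r},\qquad n_i,m_i\ge1,\qquad \sum n_i=\sum m_i=n .$$

**Theorem A** (Kemp, Mahlburg, Rattan and Smyth [1, Theorem 1.8]). *With $k=\lceil n/r\rceil$,*
$$\varphi(S)\le\varphi\big((1^k0^k)^r\big).$$

The right side is the Fuss–Catalan number $\frac1{kr+1}\binom{(k+1)r}{r}$ (see [2]). Our proof does not need this formula.

**Previous work.** The only earlier proof I know is that of [1, §4]; references are to the arXiv version. It has four stages.

1. Introduce plane trees whose vertices are labelled by integer compositions.
2. Construct a recursive map from pairings to these trees. Prove that it is injective, and that it is surjective for certain words.
3. Use a canonical pairing to map Dyck words to the same trees. Construct an inverse and verify both compositions.
4. Rotate $S$ and compare sets of Dyck words.

Schumacher and Yan [3] also relate pairings to lattice paths, for the special words with $m_i=n_i$. In particular, they obtain a lattice-path count when $n_1\le\dots\le n_r$.

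**What is new.** Section 2 is a complete proof of Theorem A. The comparison with Dyck words and the final rotation come from [1]. The simplification is that stages 1–3 are unnecessary. If the first run is shortened one letter at a time, the number of pairings satisfies, as an inequality, the recurrence that the number of Dyck words satisfies exactly. The same induction gives the equality case. There are no trees, no recursive maps to construct or invert, and no appeals to outside results.

Section 3 is not needed for Theorem A. It proves the following sharp form, which is Conjecture 1.9 of [1]. It was known in special cases, such as $r\mid n$ or $n_1\le\dots\le n_r$ [1]. To my knowledge the general case is new.

**Theorem B.** *Write $n=\ell r+h$ with $0\le h<r$. Then*
$$\varphi(S)\le\varphi\big((1^{\ell+1}0^{\ell+1})^h(1^\ell0^\ell)^{r-h}\big).$$

## 2. Proof of Theorem A

Let $a=(a_1,\dots,a_r)$ be a sequence of nonnegative integers, and put $A_i=a_1+\dots+a_i$. A word has *type* $a$ if it can be written $0^{b_0}1^{a_1}0^{b_1}\cdots1^{a_r}0^{b_r}$ with all $b_i\ge0$. One such word is
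$$V(a)=0^{a_1}1^{a_1}\cdots0^{a_r}1^{a_r}.$$
Let $D(a)$ be the number of integer sequences
$$0\le s_1\le\dots\le s_r=A_r\quad\text{with } s_i\le A_i\text{ for all }i,$$
and let $D(\varnothing)=1$. Since $s_r$ is fixed and imposes no further constraint, $D(a)$ is a nondecreasing function of $A_1,\dots,A_{r-1}$.

If $a_1\ge1$, split a sequence at the first $j$ with $s_j=A_j$. The earlier terms satisfy $s_i\le A_i-1$, and we subtract $A_j$ from the later terms. This gives
$$D(a)=\sum_{j=1}^r D(a_1-1,a_2,\dots,a_j)\,D(a_{j+1},\dots,a_r).\tag{1}$$

**Lemma 1.** *If $w$ has type $a$, then $\varphi(w)\le D(a)$. Equality holds if $a$ is nondecreasing and $w=V(a)$.*

*Proof.* Induct on $r+\sum a_i$. The case $r=0$ is trivial. If $a_1=0$, delete it from $a$; this changes neither $D(a)$, nor $V(a)$, nor the words of type $a$. So let $a_1\ge1$, and move the leading zeros of $w$ to its end.

The first $1$ is paired with a zero in one of the $r$ blocks of zeros, say the $j$th. This splits $w$ as $1u0v$, and there are $\varphi(u)\varphi(v)$ ways to complete the pairing. The word $u$ has type $(a_1-1,a_2,\dots,a_j)$, and $v$ has type $(a_{j+1},\dots,a_r)$. For each $j$, at most one zero of the block makes $u$ balanced. By induction, $\varphi(w)$ is therefore at most the right side of (1).

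In the equality case, the rotated word is $1^{a_1}V(a_2,\dots,a_r)0^{a_1}$, and every block of zeros has length at least $a_1$. Pair the first $1$ with the $a_1$th zero of block $j$. Then
$$u=1^{a_1-1}V(a_2,\dots,a_j)\,0^{a_1-1}$$
is a rotation of $V(a_1-1,a_2,\dots,a_j)$. The word $v$ is $V(a_{j+1},\dots,a_r)$ with its first $a_1$ zeros moved to the end, or is empty if $j=r$. Both sequences are nondecreasing, so by induction every term of (1) is attained. $\square$

*Proof of Theorem A.* Extend $(n_i)$ periodically. The function $i\mapsto n_1+\dots+n_i-in/r$ has period $r$. Rotate $S$ to begin with the run of ones just after an index where this function is largest. Then $n_1+\dots+n_i\le in/r\le ik$ for all $i$. By Lemma 1 and the monotonicity of $D$,
$$\varphi(S)\le D(n_1,\dots,n_r)\le D(k,\dots,k)=\varphi\big((0^k1^k)^r\big)=\varphi\big((1^k0^k)^r\big).\qquad\blacksquare$$

## 3. The exact maximum

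Rotating the runs is not enough for Theorem B. For runs $(1,2,1,2)$, the best bound from Lemma 1 is $23$, whereas Theorem B asserts $D(1,1,2,2)=19$. We will show that the runs may be *sorted*.

Put $G(a)=\varphi(V(a))$. This is invariant under cyclic shifts of $a$. For $t\ge1$, let
$$G_t(a)=\sum G(a^{(1)})\cdots G(a^{(t)}),$$
summed over all ways to cut $a$ into $t$ consecutive, possibly empty, pieces. Thus $G_1=G$.

### 3.1. Recurrences

The splitting of $V(a)$ in Lemma 1 used only that $a_1\ge1$ is a smallest entry. In that case, therefore,
$$G(a)=\sum_{j=1}^rG(a_1-1,a_2,\dots,a_j)\,G(a_{j+1},\dots,a_r).\tag{2}$$
It follows that
$$\varphi(w)\le G(a)\quad\text{for every word $w$ of type }a.\tag{3}$$
Indeed, repeat the induction of Lemma 1 with (2) in place of (1), first rotating $w$ at each step so that a smallest entry of $a$ comes first. Both (2) and (3) appear in [1, §3.1].

Suppose $y\ge0$ and every entry of $a$ is at least $y$. Induction on $y$ using (2) gives $G(y,a)=G_{y+1}(a)$. In a cutting of $(y,a)$ into $t$ pieces, let the first nonempty piece be the $s$th from the end. Summing over $s$ gives
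$$G_t(y,a)=\sum_{s=1}^tG_{y+s}(a).\tag{4}$$

Fix $y\ge1$ and put $p=y+1$. Let $R_t(d)=G_t(y,\dots,y)$, with $d$ entries. These are the Raney numbers:
$$R_t(d)=\frac{t\,(pd+t-1)!}{d!\,(yd+t)!}.\tag{5}$$
To verify this, note that the expression equals $1$ at $d=0$. For $d\ge1$, it vanishes at $t=0$ and satisfies $R_t(d)-R_{t-1}(d)=R_{y+t}(d-1)$. Hence it obeys (4), which determines $R_t(d)$ by induction on $d$. In particular, $R_1(d+1)=R_p(d)$.

### 3.2. An inequality for Raney numbers

**Lemma 2.** *For all integers $y,t\ge1$ there is $\lambda\in[0,1]$ such that, for all integers $d,e\ge1$,*
$$R_t(d)R_1(e+1)\le\lambda R_t(d+1)R_1(e)+(1-\lambda)R_1(d)R_t(e+1).$$

*Proof.* For $t=1$ take $\lambda=0$. Let $t\ge2$.

Let $\nu_t$ be the sum of the Lebesgue measures on the intervals $[i/p,(i+1)/y]$ for $1\le i<t$. By (5),
$$\frac{R_t(d)}{R_1(d)}=t\prod_{i=1}^{t-1}\frac{pd+i}{yd+i+1}
=t\Big(\frac py\Big)^{t-1}\exp\Big(-\int\frac{\nu_t(\mathrm du)}{d+u}\Big).$$
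Write $P(d)$ for this integral and $Q(d)$ for the same integral with $\nu_p$. Put $T(d)=P(d+1)+Q(d)$. After division by $R_1(d)R_1(e)$ and a constant, the claim becomes
$$\exp(-P(d)-Q(e))\le\lambda\exp(-T(d))+(1-\lambda)\exp(-T(e)).$$
By convexity of $\exp$, it suffices to show $Q\ge(1-\lambda)T$ and $P\ge\lambda T$.

The $i$th interval has length $(i+p)/(py)$. So $\nu_t$ and $\nu_p$ have total masses
$$\alpha=\frac{t(t-1)}{2py}+\frac{t-1}{y},\qquad\beta=\frac32.$$
Take $\lambda=\alpha/(\alpha+\beta)$. The two required inequalities become
$$\text{(i)}\quad\frac{P(d+1)}\alpha\le\frac{Q(d)}\beta,\qquad\qquad
\text{(ii)}\quad Q(d)\le\frac\beta\alpha P(d)+P(d)-P(d+1).$$

*Proof of (i).* The measure $\nu_t$ is supported on $u\ge1/p$. Each interval of $\nu_p$ has midpoint at most $\frac12(y/p+p/y)=1+\frac1{2py}\le1+\frac1p$. Using Jensen's inequality for the second step,
$$\frac{P(d+1)}\alpha\le\frac1{d+1+1/p}\le\frac{Q(d)}\beta .$$

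*Proof of (ii).* Put $\gamma=\frac12+\frac1{2y}$. Then
$$Q(d)=\sum_{i=1}^y\log\Big(1+\frac{1+i/p}{y(d+i/p)}\Big)
\le y\log\Big(1+\frac3{y(2d+1)}\Big)\le\frac\beta{d+\gamma}.$$
The first inequality is Jensen's: the summand is concave in $i/p$ for $d\ge1$, and the average of $i/p$ is $\frac12$. The second uses $\log(1+x)\le3x/(3+x)$ on $[0,1]$, which follows by comparing derivatives.

Let $\mu$ be the mean of $\nu_t/\alpha$. By Jensen's inequality again, the right side of (ii) is at least
$$\frac\beta{d+\mu}+\frac\alpha{(d+\mu)(d+\mu+1)}.$$
Put $\delta=\mu-\gamma$. If $\delta\le0$, we are done. Otherwise it suffices that $\alpha\ge\beta\delta\big(1+\frac{\delta+1}{d+\gamma}\big)$. Since $d+\gamma\ge\frac32=\beta$, this follows from
$$\alpha\ge\delta\big(\delta+\tfrac52\big).\tag{6}$$

The mean of $i\in\{1,\dots,t-1\}$ is $(2t-1)/3$ with weights $i$, and is $t/2\le(2t-1)/3$ with equal weights. So it is at most $(2t-1)/3$ with weights $i+p$. The $i$th interval has midpoint $i\frac{p+y}{2py}+\frac1{2y}$. Hence
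$$\delta\le z-\frac12,\qquad\text{where } z=\frac{(2t-1)(p+y)}{6py}.$$
Using $(p+y)^2=4py+1\le\frac92py$ and $p+y\le2p$, we get
$$z^2\le\frac{(2t-1)^2}{8py}\le\frac{t(t-1)}{2py}+\frac1{16},\qquad
\frac32z\le\frac{t-1}y+\frac12 .$$
Therefore $\delta(\delta+\frac52)\le z^2+\frac32z-1<\alpha$, which proves (6). $\square$

### 3.3. Moving a smallest entry to the front

**Lemma 3.** *Let $y,t,\lambda$ be as in Lemma 2, and let $b,c$ be sequences whose entries are all at least $y$. Then*
$$G_t(b,y,c)\le\lambda\,G_t(y,b,c)+(1-\lambda)\,G_t(y,c,b).$$

*Proof.* First let $a$ be any nonempty sequence with entries at least $y$. Write each factor of $V(a)$ as
$$0^{a_i}1^{a_i}=0^y\,\big(0^{a_i-y}1^{a_i-y}\big)\,1^y,$$
and call the middle part its *core*. On the circle, the cores alternate with *junctions* $1^y0^y$. The *root junction* consists of the last $y$ and the first $y$ letters of $V(a)$.

Read $0$ as a down step and $1$ as an up step, starting at height $0$. Paired letters traverse the same unit interval of heights, because the word between them is balanced. The core letters are exactly the steps below height $-y$. So core letters are paired with core letters.

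Fix a pairing $H$ of all the core letters. Its chords cut the disc into convex faces, and each junction lies on one face. Let $d_F$ be the number of junctions on the face $F$, and let $F_0$ be the face of the root junction. To extend $H$, we choose independently for each face $F$ a pairing of $(1^y0^y)^{d_F}$. There are $R_1(d_F)$ choices.

Now $G_t(a)$ counts pairings of $V(a)$ together with a multiset of $t-1$ cuts. Each cut lies between two factors or at an end of the word, and must separate no pair. In the disc, this says that the segment from the middle of the root junction to the cut crosses no chord. Such a segment must lie in $F_0$, and then only chords inside $F_0$ can cross it. The junction letters of $F_0$, read in their order in $V(a)$, spell $V(y,\dots,y)$ with $d_{F_0}$ entries. So the pairing in $F_0$ and the cuts can be chosen in $R_t(d_{F_0})$ ways, and
$$G_t(a)=\sum_H R_t(d_{F_0})\prod_{F\ne F_0}R_1(d_F).\tag{7}$$

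The lemma is trivial if $b$ and $c$ are both empty. Otherwise, on the circle of $V(b,c)$, let $J$ be the junction before $b$ and $J'$ the junction before $c$. They coincide if $b$ or $c$ is empty. Inserting an entry $y$ adds an empty core, so it only doubles a junction. The three sequences in the lemma thus have the same pairings $H$ and the same faces.

Fix $H$. If $J$ and $J'$ lie on the same face, the three terms in (7) are equal. Otherwise, let their faces contain $d\ge1$ and $e\ge1$ junctions before the insertion. Apart from a common factor, the terms are as follows.

| Sequence | Doubled junction | Root in the face of | Term |
|---|---|---|---|
| $(b,y,c)$ | $J'$ | $J$ | $R_t(d)R_1(e+1)$ |
| $(y,b,c)$ | $J$ | $J$ | $R_t(d+1)R_1(e)$ |
| $(y,c,b)$ | $J'$ | $J'$ | $R_1(d)R_t(e+1)$ |

Apply Lemma 2, in which $\lambda$ does not depend on $d$ or $e$, and sum over $H$. $\square$

**Proposition 4.** *Let $a$ be a sequence of positive integers, and let $a^\uparrow$ be its nondecreasing rearrangement. Then $G_t(a)\le G_t(a^\uparrow)$ for all $t\ge1$.*

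The case $t=1$ is announced in [1, §3.4]. However, the argument referred to there, in [1, §4], only rotates the runs and does not sort them.

*Proof.* Induct on the length of $a$, for all $t$ at once. The empty case is trivial. Write $a=(b,y,c)$ with $y$ a smallest entry. By (4) and induction,
$$G_t(y,b,c)=\sum_{s=1}^tG_{y+s}(b,c)\le\sum_{s=1}^tG_{y+s}\big((b,c)^\uparrow\big)=G_t(a^\uparrow).$$
The same bound holds for $G_t(y,c,b)$. Now apply Lemma 3. $\square$

*Proof of Theorem B.* Let $a=(n_1,\dots,n_r)^\uparrow$. Let $q$ consist of $r-h$ entries $\ell$ followed by $h$ entries $\ell+1$.

We have $a_1+\dots+a_i\le q_1+\dots+q_i$ for every $i$. If this failed for some $i$, then $a_i\ge\ell+1$. Hence $a_j\ge q_j$ for all $j>i$, which would give $\sum a_j>\sum q_j=n$.

By (3), Proposition 4, Lemma 1 and the monotonicity of $D$,
$$\varphi(S)\le G(n_1,\dots,n_r)\le G(a)=D(a)\le D(q)=\varphi(V(q)).$$
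Exchanging $0$ and $1$ in $V(q)$ and rotating gives the word in the theorem. Neither operation changes $\varphi$. $\blacksquare$
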